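# Posterior oracle inequalities with leading constant one for structured linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, van der Vaart and Zhou proved a posterior oracle inequality with leading constant $1+\delta$ for general structured linear models. They remarked that the constant $1$ may be impossible, pointing to sparse linear regression. We show that the constant $1$ is attainable in their full framework, with the same likelihood, assumptions and order of remainder. The prior averages two coupled copies of their prior. In sparse regression, and more generally in families stable under sums, their unmodified prior already attains the constant $1$. In their multi-task clustering model it does not, and neither does any prior on single structures that satisfies their complexity bound. The coupling also gives a sharp PAC-Bayes inequality for posterior draws, in deviation, for an arbitrary base prior.

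## 1. Introduction

We observe $Y=\theta^*+W\in\mathbb R^N$, where $\theta^*$ is arbitrary and $W$ is sub-Gaussian. Write
$$R(\theta)=\|\theta-\theta^*\|^2,\qquad L(\theta)=\|Y-\theta\|^2 .$$
A structured linear model is a finite family of subspaces $V_m$ with complexities $\epsilon_m$. Examples are block models, biclustering, sparse regression, multi-task learning and dictionary learning.

Gao, van der Vaart and Zhou [GVZ] constructed a prior on $(m,\theta)$, $\theta\in V_m$, with a penalty parameter $D$. Fix an oracle $\theta_0\in V_{m_0}$ and put $\epsilon_0=\epsilon_{m_0}$. Their Theorem 4.1 says that, for small $\delta>0$ and $D$ large depending on $\delta$, each of the bounds
$$\epsilon_m\le(1+\delta)\epsilon_0+\delta R(\theta_0),\tag{1.1}$$
$$R(\theta)\le(1+\delta)R(\theta_0)+M\epsilon_0\tag{1.2}$$
fails with expected posterior probability at most $e^{-c(\epsilon_0+R(\theta_0))}$. The posterior mean satisfies a corresponding risk bound. In their proof, both $D$ and $M$ diverge as $\delta\to0$. Their Remark 4.3 says that leading constant exactly $1$ "may be impossible", citing a counterexample of Rigollet and Tsybakov [RT12].

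Only the constant $1$ bounds the excess loss $R(\theta)-R(\theta_0)$ uniformly over all signals. Oracle inequalities with this constant are called *sharp*.

### Previous results

*Posterior distributions.* Han [H] extended oracle contraction to general experiments and hierarchical priors. Belitser and Nurushev [BN] obtained exponential bounds for data-dependent measures on general families of subspaces, under weak noise conditions. In both papers the approximation error is multiplied by an unspecified constant. Bhattacharya, Pati and Yang [BPY] obtained sharp inequalities for fractional posteriors in regression over convex parameter sets. A union of subspaces is in general not convex.

*Point estimators.* The mean of a tempered posterior satisfies sharp inequalities in expectation [LB, DT, RT11], but can be suboptimal in deviation [DRZ]. Sharp deviation bounds hold for $Q$-aggregation [DRZ, B], for a related Bayes estimator under exponentiated loss [DHYZ], and for star and midpoint estimators [A, KRV]. These results concern a single estimate, and do not say that a posterior puts its mass on good parameters. For $\ell_0$-penalized least squares, the bounds in [BTW] and [RT11, §4] have leading constant larger than $1$.

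To my knowledge, no sharp inequality with remainder $O(\epsilon_0)$ was known for a posterior distribution in the general framework of [GVZ], or in sparse regression with arbitrary design.

### What is new

1. **Every family (Theorem 1).** A proper, data-independent prior on pairs of structures satisfies (1.2) with $\delta=0$ and exponential tails. It also satisfies the analogue of (1.1).
2. **Every base prior (Theorem 2).** The same pairing gives a sharp PAC-Bayes bound for posterior draws, in deviation.
3. **The original prior (Theorem 3).** If the family is stable under sums, the posterior of [GVZ] itself is sharp. This includes sparse regression with any design. The same holds for $\ell_0$-penalized least squares.
4. **One structure is not enough in general (Theorem 4).** In the multi-task model of [GVZ], (1.1) and the sharp form of (1.2) are incompatible for every procedure that selects one structure.

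Section 7 adds a coordinatewise bound for the original posterior in sparse regression, with no condition on the design or the signal.

## 2. Setting and results

Let $(V_m)_{m\in\mathcal M}$ be a finite family of subspaces of $\mathbb R^N$, with $d_m=\dim V_m$ and $\epsilon_m\ge\max(d_m,1)$. Let $P_V$ be the orthogonal projection onto $V$. Integrals over a subspace use its Lebesgue measure, which is a unit point mass in dimension zero.

Fix $\lambda,D>0$ and $\kappa,\sigma\ge1$. On pairs $x=(m,a)$ with $a\in V_m$, define the finite measure
$$\mu(\{m\}\times da)=w_m\,e^{-\lambda\|a\|}\,da .$$
We assume
$$\sum_m e^{-\kappa\epsilon_m}\le1,\qquad e^{-(D+\kappa)\epsilon_m}\le w_m\le e^{-(D-\kappa)\epsilon_m},\tag{P}$$
$$\mathbb E\exp\big(\|P_VW\|^2/\sigma^2\big)\le e^{\dim V}\quad\text{for all }V=V_m+V_{m'}.\tag{N}$$
Lemma 1 below shows that the hypotheses of [GVZ, Theorem 4.1] imply (P) and (N), and that their prior is $\Pi_1\propto\mu$.

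**The paired prior.** Draw $x=(m,a)$ and $x'=(m',b)$ from
$$\Pi_2(dx,dx')\propto e^{-\|a-b\|^2/16}\,\mu(dx)\,\mu(dx'),\qquad\text{and set}\quad\theta=\frac{a+b}2,\quad\bar\epsilon=\frac{\epsilon_m+\epsilon_{m'}}2 .$$

As in [GVZ], both priors are updated with the likelihood $e^{-L(\theta)/2}$. We write $\Pi[f\mid Y]$ for a posterior expectation. Put
$$C_0=2\kappa+3+4\sigma^2(\kappa+1)+17\lambda^2,$$
$$\Xi=\max_{m,m'}\Big(\sigma^{-2}\|P_{V_m+V_{m'}}W\|^2-(\kappa+1)(\epsilon_m+\epsilon_{m'})\Big)_+ .$$
By (N) and (P),
$$\mathbb Ee^{\Xi}\le1+\sum_{m,m'}e^{-\kappa(\epsilon_m+\epsilon_{m'})}\le2.\tag{2.1}$$

**Theorem 1.** *Assume (P), (N) and $D>C_0$, and let $M=4(D+C_0)$. For any $\theta^*$, $m_0$ and $\theta_0\in V_{m_0}$, set*
$$T=R(\theta)-R(\theta_0)+\tfrac1{16}\|\theta-\theta_0\|^2+4(D-C_0)\bar\epsilon-M\epsilon_0 .$$
*Then $\Pi_2[e^{T/(16\sigma^2)}\mid Y]\le e^{\Xi}$ for every $Y$. In particular, for all $t\ge0$,*
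$$\mathbb E\,\Pi_2\Big(R(\theta)>R(\theta_0)+M\epsilon_0+16\sigma^2t\ \Big|\ Y\Big)\le2e^{-t},\tag{2.2}$$
$$\mathbb E\,\Pi_2\Big(\bar\epsilon>\frac{D+C_0}{D-C_0}\,\epsilon_0+\frac{R(\theta_0)+16\sigma^2t}{4(D-C_0)}\ \Big|\ Y\Big)\le2e^{-t}.\tag{2.3}$$
*The posterior mean $\hat\theta$ satisfies*
$$R(\hat\theta)\le R(\theta_0)+M\epsilon_0+16\sigma^2\Xi.\tag{2.4}$$

By (2.1), inequality (2.4) is sharp both in expectation and in deviation. Taking $t=\delta(\epsilon_0+R(\theta_0))/(16\sigma^2)$ and $D$ large recovers (1.1) and (1.2), with failure probabilities of the same exponential order. The order $\epsilon_0$ of the remainder cannot be improved in general, since it is the minimax rate in the well-specified examples of [GVZ, §5].

The next result needs no subspace structure, and uses neither (P) nor (N).

**Theorem 2.** *Suppose $\mathbb Ee^{\langle W,u\rangle}\le e^{v\|u\|^2/2}$ for all $u$, where $v>0$. Let $\mu$ be any Borel probability measure on $\mathbb R^N$. Put $\theta=(a+b)/2$ and*
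$$\Pi_2(da,db\mid Y)\propto\exp\Big(-\frac{L(\theta)}{4v}-\frac{\|a-b\|^2}{32v}\Big)\mu(da)\mu(db).$$
*Then*
$$\mathbb E\,\Pi_2\big[e^{R(\theta)/(8v)}\mid Y\big]\cdot\int e^{-R/(8v)}\,d\mu\le1 .\tag{2.5}$$
*Hence, with probability at least $1-e^{-t}$ over $Y$ and a posterior draw,*
$$R(\theta)\le\inf_\nu\Big\{\int R\,d\nu+8v\,\mathrm{KL}(\nu\,\|\,\mu)\Big\}+8vt,$$
*where the infimum is over probability measures. The same bound holds for the posterior mean.*

For Gaussian noise, [DT] gives the constant $4v$ in place of $8v$, but only for the mean and only in expectation.

We now return to the original prior. For $A\ge1$, call $m_0$ **$A$-stable** if for every $m$ there is $m^+$ with
$$V_m+V_{m_0}\subset V_{m^+},\qquad\epsilon_{m^+}\le A(\epsilon_m+\epsilon_0).$$

**Theorem 3.** *Assume (P) and (N). Let $m_0$ be $A$-stable, and let $D\ge16AC_0$. For any $\theta^*$ and $\theta_0\in V_{m_0}$, set*
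$$T'=R(\theta)-R(\theta_0)+\tfrac1{32A}\|\theta-\theta_0\|^2+\tfrac D2\epsilon_m-5D\epsilon_0 .$$
*Then $\Pi_1[e^{T'/(48A\sigma^2)}\mid Y]\le e^\Xi$ for every $Y$. In particular,*
$$\mathbb E\,\Pi_1\big(R(\theta)>R(\theta_0)+5D\epsilon_0+48A\sigma^2t\mid Y\big)\le2e^{-t},$$
*and the posterior mean satisfies $R(\hat\theta)\le R(\theta_0)+5D\epsilon_0+48A\sigma^2\Xi$.*

Section 5 shows that $A=1$ in sparse regression, group-sparse regression and aggregation.

For the lower bound, take the multi-task model of [GVZ, §5.5] with identity design. Signals are $p\times n$ matrices with the Frobenius norm. A structure $m$ partitions the columns into $k$ nonempty clusters. The space $V_m$ consists of the matrices whose columns are equal within each cluster, and $\epsilon_m=pk+n\log k$.

**Theorem 4.** *Fix $C>0$ and let the integer $K$ be large enough depending on $C$. Take $p=2K$, $n=K^2$ and standard Gaussian noise. Consider any randomized procedure that outputs $(m,\theta)$ with $\theta\in V_m$. There exist $\theta^*$, $m_0$ and $\theta_0\in V_{m_0}$, with $2K\le\epsilon_0\le K^2(4+\log 2K)$, such that with probability at least $1/10$,*
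$$\epsilon_m>C\big(\epsilon_0+R(\theta_0)\big)\qquad\text{or}\qquad R(\theta)\ge R(\theta_0)+K^{9/4}/20 .$$

For the posterior of [GVZ] with any fixed, sufficiently large $D$, (1.1) shows that the first alternative with $C=2$ has probability tending to zero. Its excess loss therefore exceeds $\epsilon_0$ by a factor of order at least $K^{1/4}/\log K$, with probability at least $1/10-o(1)$. So the stability hypothesis in Theorem 3 cannot be dropped, and the two structures in Theorem 1 cannot be replaced by one.

## 3. Preliminaries

In [GVZ], structures $Z$ lie in finite sets $\mathcal Z_\tau$, indexed by $\tau$ in a finite set. Each $Z\in\mathcal Z_\tau$ defines a linear map $\mathscr X_Z:\mathbb R^{\ell_\tau}\to\mathbb R^N$, where $\ell_\tau\ge1$. Their hypotheses are:

- $\epsilon_\tau\ge\ell_\tau+\log|\mathcal Z_\tau|$;
- for each $t\in\mathbb N$, at most $t$ indices $\tau$ have $\epsilon_\tau\in(t-1,t]$;
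- $\mathbb P(|\langle W,u\rangle|>t)\le e^{-\rho t^2/2}$ for all unit vectors $u$ and all $t>0$.

Their prior draws $\tau$ with probability proportional to $e^{-D\epsilon_\tau}\Gamma(\ell_\tau)/\Gamma(\ell_\tau/2)$. It then draws $Z$ uniformly from the set $\bar{\mathcal Z}_\tau$ of structures with injective $\mathscr X_Z$. Finally it sets $\theta=\mathscr X_ZQ$, where $Q$ has density
$$\tfrac12\sqrt{\det(\mathscr X_Z^T\mathscr X_Z)}\,\Big(\frac\lambda{\sqrt\pi}\Big)^{\ell_\tau}\frac{\Gamma(\ell_\tau/2)}{\Gamma(\ell_\tau)}\,e^{-\lambda\|\mathscr X_ZQ\|}.$$

**Lemma 1.** *This is an instance of Section 2, with $\kappa=2+|\log(\lambda/\sqrt\pi)|$ and $\sigma^2=\max(1,48/\rho)$.*

*Proof.* Take $m=(\tau,Z)$ with $Z\in\bar{\mathcal Z}_\tau$, let $V_m$ be the range of $\mathscr X_Z$, and put $\epsilon_m=\epsilon_\tau$. The Gamma factors cancel, and the square root of the determinant is the Jacobian of $Q\mapsto\theta$. So the prior is proportional to $\mu$ with
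$$w_m=e^{-D\epsilon_m}|\bar{\mathcal Z}_\tau|^{-1}(\lambda/\sqrt\pi)^{d_m}.\tag{3.1}$$
These weights satisfy the bounds in (P). Since $|\mathcal Z_\tau|\le e^{\epsilon_\tau-1}$,
$$\sum_me^{-2\epsilon_m}\le\sum_\tau e^{-\epsilon_\tau-1}\le\sum_{t\ge1}te^{-t}<1 .$$

Integrating the tail bound gives $\mathbb Ee^{\rho\langle W,u\rangle^2/4}\le2$ for unit $u$. If $\dim V=d\ge1$, the unit sphere of $V$ has a $1/2$-net of size at most $5^d$, and $\|P_VW\|\le2\max_u|\langle W,u\rangle|$ over this net. Hence $\mathbb Ee^{\rho\|P_VW\|^2/16}\le2\cdot5^d\le e^{3d}$. Jensen's inequality gives (N). ∎

The next lemma is the symmetrization argument used for Laplace priors in [CSV, GVZ].

**Lemma 2.** *Let $E$ be a subspace, and let $f:E\to\mathbb R$ be continuous with $f(u)+f(-u)\le2f(0)+\|u\|^2+2\lambda\|u\|$. Then $\int_Ee^{-f(u)}du\ge e^{-f(0)-\lambda^2/2}$.*

*Proof.* By symmetry, the AM–GM inequality and $\lambda\|u\|\le(\lambda^2+\|u\|^2)/2$,
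$$\int_Ee^{-f}\ge\int_Ee^{-(f(u)+f(-u))/2}\,du\ge e^{-f(0)-\lambda^2/2}\int_Ee^{-\|u\|^2}du .$$
The last integral is $\pi^{\dim E/2}\ge1$. ∎

We use three more elementary facts. For any $c\in\mathbb R^N$ and $A\ge1$,
$$\int_{V_m}e^{-\|a-c\|^2/(64A)}\,da\le(64\pi A)^{d_m/2}\le e^{3A\epsilon_m}.\tag{3.2}$$
For any $\theta$ and $c$,
$$L(\theta)-L(c)=R(\theta)-R(c)-2\langle W,\theta-c\rangle .\tag{3.3}$$
For $a\in V_m$ and $c\in V_{m_0}$, the definition of $\Xi$ gives
$$|\langle W,a-c\rangle|\le\xi_m\|a-c\|,\qquad\xi_m^2:=\sigma^2\big((\kappa+1)(\epsilon_m+\epsilon_0)+\Xi\big).\tag{3.4}$$

## 4. The paired prior

Define
$$H(a,b)=\tfrac12L\big(\tfrac{a+b}2\big)+\tfrac1{16}\|a-b\|^2=\tfrac14L(a)+\tfrac14L(b)-\tfrac1{16}\|a-b\|^2 .$$
The two forms agree by the parallelogram law. The function $2H$ is the $Q$-aggregation criterion of [DRZ], with parameter $1/2$, evaluated at equal weights on two points. Here we use it as the energy of a Gibbs measure instead of minimizing it. Put
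$$F(c)=\int e^{-H(a,c)}\mu(dx),\qquad Z_2=\int F(a)\,\mu(dx)\in(0,\infty).$$
The paired posterior is $Z_2^{-1}e^{-H(a,b)}\mu(dx)\mu(dx')$.

**Lemma 3 (pairing inequality).** *For every finite nonzero measure $\mu$, every $Y,c\in\mathbb R^N$ and every measurable $g\ge0$,*
$$\Pi_2\Big[e^{\frac14(L(\theta)-L(c))+\frac1{32}(\|a-c\|^2+\|b-c\|^2)}\,g(x)g(x')\ \Big|\ Y\Big]\le\frac{F(c)}{Z_2}\int g^2\,d\mu .$$

*Proof.* The second form of $H$ gives
$$H(a,b)-\tfrac12H(a,c)-\tfrac12H(b,c)=\tfrac18\big(L(a)+L(b)\big)-\tfrac1{16}\|a-b\|^2-\tfrac14L(c)+\tfrac1{32}\big(\|a-c\|^2+\|b-c\|^2\big).$$
The first two terms on the right add up to $L(\theta)/4$, so this is exactly the exponent in the lemma. The left side of the lemma therefore factorizes as
$$\frac1{Z_2}\Big(\int e^{-H(a,c)/2}g(x)\,\mu(dx)\Big)^2 .$$
Apply the Cauchy–Schwarz inequality. ∎

### Proof of Theorem 1

Put $c=\theta_0$.

*Step 1: the normalizing constant.* For fixed $a$, we have $H(a,c+u)+H(a,c-u)=2H(a,c)+\frac38\|u\|^2$. So Lemma 2 applies on $V_{m_0}$ to $f(u)=H(a,c+u)+\lambda\|c+u\|$. Restricting the second structure to $m_0$ gives
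$$Z_2\ge w_{m_0}\int\!\!\int_{V_{m_0}}e^{-H(a,c+u)-\lambda\|c+u\|}\,du\,\mu(dx)\ge e^{-(D+\kappa)\epsilon_0-\lambda\|c\|-\lambda^2/2}F(c).\tag{4.1}$$

*Step 2: the test function.* Choose
$$g(m,a)^2=\exp\big((D-2\kappa-3)\epsilon_m-\|a-c\|^2/32\big).$$
We have
$$-\lambda\|a\|\le-\lambda\|c\|+\lambda\|a-c\|\le-\lambda\|c\|+\|a-c\|^2/64+16\lambda^2 .$$
By (P) and (3.2),
$$\int g^2d\mu\le e^{-\lambda\|c\|+16\lambda^2}\sum_me^{-(\kappa+3)\epsilon_m}\int_{V_m}e^{-\|a-c\|^2/64}da\le e^{-\lambda\|c\|+16\lambda^2}.\tag{4.2}$$
Insert (4.1) and (4.2) into Lemma 3. The factors involving $\|c\|$ cancel, and we obtain
$$\Pi_2[e^{U}\mid Y]\le e^{(D+\kappa)\epsilon_0+17\lambda^2},\tag{4.3}$$
where
$$U=\tfrac14\big(L(\theta)-L(c)\big)+\tfrac1{64}\big(\|a-c\|^2+\|b-c\|^2\big)+(D-2\kappa-3)\bar\epsilon .$$

*Step 3: the noise.* By (3.3),
$$L(\theta)-L(c)=R(\theta)-R(c)-\langle W,a-c\rangle-\langle W,b-c\rangle .\tag{4.4}$$
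By (3.4), $\frac14\langle W,a-c\rangle\le\frac1{128}\|a-c\|^2+2\xi_m^2$, and likewise for $b$. Also $\|a-c\|^2+\|b-c\|^2\ge2\|\theta-c\|^2$. Hence
$$U\ge\tfrac14\big(R(\theta)-R(c)\big)+\tfrac1{64}\|\theta-c\|^2+(D-2\kappa-3)\bar\epsilon-4\sigma^2\big((\kappa+1)(\bar\epsilon+\epsilon_0)+\Xi\big).$$
Since $\epsilon_0\ge1$, the definition of $C_0$ gives
$$T/4\le U-(D+\kappa)\epsilon_0-17\lambda^2+4\sigma^2\Xi .$$
So (4.3) yields $\Pi_2[e^{T/4}\mid Y]\le e^{4\sigma^2\Xi}$. Jensen's inequality with the power $1/(4\sigma^2)\le1$ proves the main assertion.

By (2.1) and Markov's inequality, $\mathbb E\Pi_2(T>16\sigma^2t\mid Y)\le2e^{-t}$. Dropping nonnegative terms from $T$ gives (2.2) and (2.3). Jensen's inequality also gives $\Pi_2[T\mid Y]\le16\sigma^2\Xi$, and (2.4) follows by convexity of $R$. ∎

### Proof of Theorem 2

Dividing all vectors by $\sqrt{2v}$, we may assume $v=1/2$. The posterior then has the form used in Lemma 3. For $c\in\mathbb R^N$, take
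$$g_c(a)=\exp\big(\tfrac14\langle W,a-c\rangle-\tfrac1{32}\|a-c\|^2\big),\qquad S(c)=\int g_c^2\,d\mu .$$
The noise assumption gives $\mathbb Eg_c(a)^2\le1$, so $\mathbb ES(c)\le1$.

Put $J=\Pi_2[e^{R(\theta)/4}\mid Y]$ and $I=\int e^{-R/4}d\mu$. Lemma 3 and (4.4) give, for every $c$,
$$J\,e^{-R(c)/4}\le S(c)F(c)/Z_2 .$$
Multiply by $e^{-R(c)/4}$, take square roots, and integrate against $\mu(dc)$. Since $\int F\,d\mu=Z_2$, the Cauchy–Schwarz inequality yields
$$J I^2\le\Big(\int\sqrt{F/Z_2}\,\sqrt{Se^{-R/4}}\;d\mu\Big)^2\le\int Se^{-R/4}\,d\mu .$$
Taking expectations gives $I^2\,\mathbb EJ\le I$, which is (2.5).

The deviation bound follows from Markov's inequality and the Gibbs variational inequality $-\log I\le\frac14\int R\,d\nu+\mathrm{KL}(\nu\|\mu)$. For the posterior mean, use $e^{R(\hat\theta)/4}\le J$. ∎

## 5. The original prior

### Proof of Theorem 3

Let $c=\theta_0$ and $G(\theta)=\frac12L(\theta)+\lambda\|\theta\|$. The posterior density on $V_m$ is
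$$q(m,\theta)=w_me^{-G(\theta)}/Z_1,\qquad Z_1=\sum_kw_k\int_{V_k}e^{-G}.$$
Lemma 2 and (P) give, for every $k\in\mathcal M$ and every $z\in V_k$,
$$-\log Z_1\le G(z)+(D+\kappa)\epsilon_k+\lambda^2/2 .\tag{5.1}$$
The proof in [GVZ] bounds $Z_1$ using only the oracle. We also use a second point, which depends on where $q$ is evaluated.

Fix $m$ and $\theta\in V_m$, and put $r=\|\theta-c\|$. The midpoint $(\theta+c)/2$ lies in $V_{m^+}$, and
$$G\big(\tfrac{\theta+c}2\big)\le\tfrac12G(\theta)+\tfrac12G(c)-r^2/8 .$$
Average (5.1) at this midpoint, with weight $1/(2A)$, and (5.1) at $c$, with weight $1-1/(2A)$. Write $\gamma=1-1/(4A)\in[3/4,1]$. Using stability and $w_m\le e^{-(D-\kappa)\epsilon_m}$, we get
$$\log q(m,\theta)\le-\gamma\big(G(\theta)-G(c)\big)-\frac{r^2}{16A}-\frac{D-3\kappa}2\epsilon_m+\frac32(D+\kappa)\epsilon_0+\frac{\lambda^2}2 .\tag{5.2}$$

By (3.3) and (3.4),
$$G(\theta)-G(c)\ge\tfrac12\big(R(\theta)-R(c)\big)-(\xi_m+\lambda)r,\qquad(\xi_m+\lambda)r\le\frac{r^2}{32A}+16A(\xi_m^2+\lambda^2).$$
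Substitute these into (5.2). The hypothesis on $D$ reads $D/4\ge A\big(8\kappa+12+16\sigma^2(\kappa+1)+68\lambda^2\big)$, so
$$\log q(m,\theta)\le-\frac\gamma2\big(R(\theta)-R(c)\big)-\frac{r^2}{32A}-\Big(\frac D4+\kappa+3A\Big)\epsilon_m+\frac74D\epsilon_0+16A\sigma^2\Xi .$$
Because $3/8\le\gamma/2\le1/2$, it follows that
$$e^{\gamma T'/2}q(m,\theta)\le\exp\Big(-\frac{r^2}{64A}-(\kappa+3A)\epsilon_m+16A\sigma^2\Xi\Big).$$
Integrate using (3.2) and sum using (P). This gives $\Pi_1[e^{\gamma T'/2}\mid Y]\le e^{16A\sigma^2\Xi}$.

Jensen's inequality with the power $1/(24\gamma A\sigma^2)\le1$ now gives
$$\Pi_1[e^{T'/(48A\sigma^2)}\mid Y]\le e^{2\Xi/(3\gamma)}\le e^\Xi .$$
The two consequences follow as in Theorem 1. ∎

### Sparse regression and aggregation

Let $X\ne0$ have columns $X_1,\dots,X_p$. In sparse regression the structures are the nonempty sets $S$ of linearly independent columns. The space $V_S$ is their span, and $\epsilon_S=\phi(|S|)$ with $\phi(s)=2s\log(ep/s)$.

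Given $S$ and $S_0$, of sizes $s$ and $s_0$, choose a basis $S^+\subset S\cup S_0$ of $V_S+V_{S_0}$. Its size satisfies $\max(s,s_0)\le s^+\le s+s_0$. Since $\phi(s)/s$ is decreasing,
$$\phi(s^+)\le(s+s_0)\,\phi(s^+)/s^+\le\phi(s)+\phi(s_0).$$
So every structure is $1$-stable. The same argument covers group sparsity with $g$ responses, where $\phi(s)=s(g+\log(ep/s))$.

The aggregation family of [GVZ, §5.8] replaces all sets of size $\operatorname{rank}X$ by a single structure of complexity $2\operatorname{rank}X$. It remains $1$-stable. If one of the two structures is this full model, take $m^+$ to be the full model. Otherwise the argument above applies, since $2\operatorname{rank}X\le\phi(\operatorname{rank}X)$.

**Corollary 1.** *Consider the sparse regression prior of [GVZ] with $D\ge16C_0$. For every design and every $\theta^*$, with probability at least $1-2e^{-t}$ over $Y$ and a posterior draw $\beta$,*
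$$\|X\beta-\theta^*\|^2\le\min_{\beta_0\in\mathbb R^p}\Big\{\|X\beta_0-\theta^*\|^2+10D\,s_0\log\frac{ep}{s_0}\Big\}+48\sigma^2t,$$
*where $s_0=\max(1,\|\beta_0\|_0)$. For the aggregation family, $s_0\log(ep/s_0)$ can be replaced by its minimum with $\operatorname{rank}X$.*

*Proof.* The vector $X\beta_0$ lies in some $V_S$ with $|S|\le s_0$, and also in the full column space. The function $\phi$ is increasing on $[1,p]$. Apply Theorem 3 at a minimizer, which is deterministic. ∎

The same midpoint comparison applies to penalized least squares.

**Proposition 1.** *Assume (N) and $\sum_me^{-\kappa\epsilon_m}\le1$. Let $(\hat m,\hat\theta)$ minimize $L(\theta)+\Lambda\epsilon_m$ over $m$ and $\theta\in V_m$, where $\Lambda\ge8\sigma^2(\kappa+1)$. If $m_0$ is $1$-stable and $\theta_0\in V_{m_0}$, then*
$$R(\hat\theta)\le R(\theta_0)+2\Lambda\epsilon_0+4\sigma^2\Xi .$$

*Proof.* Let $r=\|\hat\theta-\theta_0\|$. Comparing $\hat\theta$ with $\theta_0$ and with $(\hat\theta+\theta_0)/2$ gives, respectively,
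$$L(\hat\theta)-L(\theta_0)\le\Lambda\epsilon_0-\Lambda\epsilon_{\hat m},\qquad L(\hat\theta)-L(\theta_0)\le2\Lambda\epsilon_0-r^2/2 .$$
Average these, and use (3.3) with $2\langle W,\hat\theta-\theta_0\rangle\le r^2/4+4\xi_{\hat m}^2$. We obtain
$$R(\hat\theta)-R(\theta_0)\le\tfrac32\Lambda\epsilon_0-\tfrac12\Lambda\epsilon_{\hat m}+4\xi_{\hat m}^2\le2\Lambda\epsilon_0+4\sigma^2\Xi .\qquad∎$$

These results do not conflict with the lower bound of [RT12]. That bound concerns procedures that return one element of a dictionary. Subset selection can return a combination of two competing fits, at a cost no larger than the sum of their complexities.

## 6. Proof of Theorem 4

The idea of placing the truth almost midway between competing fits is classical; see [RT12]. We create $K^2$ such ties using only $2K$ cluster centres.

*Construction.* Index the columns by $e=(i,j)\in\{1,\dots,K\}^2$. Let $u_1,\dots,u_K,v_1,\dots,v_K$ be an orthonormal basis of $\mathbb R^{2K}$, and put $h=K^{1/4}$. For $\omega\in\{-1,1\}^{K^2}$, define the columns
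$$\theta^*_e=(h+\omega_e)u_i+hv_j,\qquad\theta_{0,e}=\begin{cases}hu_i,&\omega_e=1,\\ hv_j,&\omega_e=-1.\end{cases}$$
The matrix $\theta_0$ has at most $2K$ distinct columns. Let $m_0$ be the corresponding partition; it satisfies the stated bounds on $\epsilon_0$. Moreover,
$$R(\theta_0)=K^2(h^2+1)-2h\sum_e\mathbf 1\{\omega_e=-1\}.\tag{6.1}$$

*A bound for every partition.* Let $m$ have $k$ clusters. For a column $e$ in a cluster $\mathcal C$, let $\alpha_e$ be the fraction of $\mathcal C$ with the same first index as $e$. Let $\beta_e$ be the fraction with the same second index. Only $e$ itself is counted in both, so $\alpha_e+\beta_e\le1+1/|\mathcal C|$.

The Cauchy–Schwarz inequality, applied to each coordinate, gives
$$\frac1{|\mathcal C|}\Big\|\sum_{e\in\mathcal C}\theta_e^*\Big\|^2\le\sum_{e\in\mathcal C}\big(\alpha_e(h+\omega_e)^2+\beta_eh^2\big).$$
Summing over clusters,
$$\|P_{V_m}\theta^*\|^2\le h^2(K^2+k)+\sum_e\alpha_e(2h\omega_e+1).$$
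Since $\|\theta^*\|^2=2h^2K^2+\sum_e(2h\omega_e+1)$ and $\alpha_e\le1$, every $\theta\in V_m$ satisfies
$$R(\theta)\ge h^2(K^2-k)+2h\sum_e(1-\alpha_e)\omega_e .$$
Subtracting (6.1) gives
$$R(\theta)-R(\theta_0)\ge2h\Delta-K^2-h^2k,\qquad\Delta=\sum_e\big|\alpha_e-\mathbf 1\{\omega_e=1\}\big| .\tag{6.2}$$

*Testing.* We use Assouad's argument. Let $\omega$ be uniformly distributed, and let $m$ be the output of the procedure. Then $\alpha_e\in[0,1]$ is a randomized test of the sign $\omega_e$.

Given the other signs, the two hypotheses are Gaussian laws with identity covariance whose means are at distance $2$. The average error of any test between them is at least $\Phi(-1)>0.15$, where $\Phi$ is the standard normal distribution function. So $\mathbb E\Delta\ge0.15K^2$.

As $0\le\Delta\le K^2$, this gives $\mathbb P(\Delta\ge K^2/20)\ge1/10$. Fix an $\omega$ for which this probability is at least $1/10$.

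*Conclusion.* For large $K$ we have $\epsilon_0+R(\theta_0)\le2K^{5/2}$. Suppose that $\Delta\ge K^2/20$ and $\epsilon_m\le C(\epsilon_0+R(\theta_0))$. Then $k\le\epsilon_m/(2K)\le CK^{3/2}$, so $h^2k\le CK^2$. By (6.2),
$$R(\theta)-R(\theta_0)\ge K^{9/4}/10-(C+1)K^2\ge K^{9/4}/20$$
for large $K$. ∎

## 7. A coordinatewise bound for the original posterior

Comparing each model with an enlargement also controls individual directions of the posterior. Let $\mathcal J$ index the nonzero columns of $X$, and put $x_j=X_j/\|X_j\|$.

**Proposition 2.** *For the sparse regression prior of [GVZ] with any $D>0$, there is $C=C(D,\lambda,\sigma)$ such that, for every design, every $\theta^*$ and every $t\ge0$,*
$$\mathbb E\,\Pi_1\Big(\max_{j\in\mathcal J}\langle x_j,X\beta-\theta^*\rangle^2>C\big(\log(ep)+t\big)\ \Big|\ Y\Big)\le2e^{-t}.$$

*Proof.* Fix $j\in\mathcal J$. Put $S^+=S$ if $x_j\in V_S$, and $S^+=S\cup\{j\}$ otherwise.

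The number of independent sets of size $s+1$ is at most $p$ times the number of size $s$. Also $\phi(s+1)-\phi(s)\le2\log(ep)$. The only possible preimages of a set $S'$ under $S\mapsto S^+$ are $S'$ and $S'\setminus\{j\}$. So (3.1) gives
$$\sum_{S:\,S^+=S'}w_S\le B\,w_{S'},\qquad B=1+(ep)^{2D+1}\sqrt\pi/\lambda .\tag{7.1}$$

Let $G$ be as in Section 5. For $z\in\mathbb R$,
$$G(\theta+zx_j)\le G(\theta)-z\langle x_j,Y-\theta\rangle+z^2+\lambda^2/2 .$$
Use this inequality, and then apply Lemma 2 on the orthogonal complement of $V_S$ in $V_{S^+}$. Since $x_j\in V_{S^+}$, translation invariance gives
$$\int_{V_S}e^{z\langle x_j,Y-\theta\rangle-G(\theta)}d\theta\le e^{z^2+\lambda^2/2}\int_{V_S}e^{-G(\theta+zx_j)}d\theta\le e^{z^2+\lambda^2}\int_{V_{S^+}}e^{-G}.$$
Summing over $S$ with (7.1) gives $\Pi_1[e^{z\langle x_j,Y-\theta\rangle}\mid Y]\le Be^{z^2+\lambda^2}$. Averaging over $z\sim N(0,1/4)$ gives, for every $Y$,
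$$\Pi_1\big[e^{\langle x_j,Y-\theta\rangle^2/8}\mid Y\big]\le\sqrt2\,Be^{\lambda^2}.$$

By (N), $\mathbb Ee^{\langle x_j,W\rangle^2/\sigma^2}\le e$. Apply Markov's inequality and a union bound over $j$ to these two estimates. The result follows from $\theta-\theta^*=W-(Y-\theta)$. ∎

As a consequence, suppose $\theta^*=X\beta^*$, where $\beta^*$ has $s^*\ge1$ nonzero entries. Suppose also that $\|X_j\|^2=N$ for all $j$ and $|\langle X_j,X_k\rangle|\le\chi N$ for $j\ne k$. By [GVZ, Corollary 5.3], for small $\delta$ and large $D$ the posterior has $\|\beta\|_0\le(1+\delta)s^*$, outside expected probability $p^{-c}$. On that event,
$$\big(1-(2+\delta)\chi s^*\big)\|\beta-\beta^*\|_\infty\le N^{-1}\|X^TX(\beta-\beta^*)\|_\infty .$$
Proposition 2 therefore gives the sup-norm rate $\sqrt{\log(ep)/N}$ whenever $\chi s^*\le c_0$ for a fixed $c_0<1/2$, with constants depending on $c_0$. Theorem 6.1 of [GVZ] requires $\chi s^*\le1/9$.

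## 8. Limitations

As in [GVZ], the parameter $D$ must be chosen using an upper bound on the noise level. The numerical constants are not optimized, and no claim is made about efficient sampling. Theorem 4 concerns posterior draws. It does not address the mean of the original posterior in families that are not stable.
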